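\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\allowdisplaybreaks

\title{\bf Khintchine-type laws for the Birkhoff sums of general observables over almost every rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the Birkhoff sums of a fixed function $f\in L^2(\T^d)$ over almost every translation of the torus, at all scales below the diffusive one. For the $L^2$-norm we obtain a convergence--divergence criterion of Duffin--Schaeffer type with no assumption on $f$. Under two mild conditions on the Fourier coefficients, we prove a dichotomy along almost every orbit: the sums exceed a given threshold, in both directions, on a set of times of upper density $1$, or only on a set of density $0$, and an explicit series decides which case occurs. We also characterise, for $1<p<\infty$, the functions on the circle whose cohomological equation has a solution in $L^p$ for almost every rotation. The answer depends on $p$: there is a function for which the solution is almost surely integrable and almost surely not square integrable.
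\end{abstract}

\section{Introduction and main results}

Let $\T^d=\R^d/\Z^d$ and let $f:\T^d\to\R$ be integrable, with Fourier coefficients $c_n$, $n\in\Z^d$. We study the Birkhoff sums
\[
S_N(f,\alpha,x):=\sum_{j=0}^{N-1}f(x+j\alpha)-N\int_{\T^d}f
\]
when $f$ is fixed and the translation vector $\alpha$ is typical for the Lebesgue measure.

The model result is Khintchine's theorem \cite{khin}: the almost sure size of the discrepancy of $(n\alpha)$ is decided by the convergence of a series. Beck \cite{beck} extended this to boxes in $\T^d$. For single observables on the circle, tests of this kind were found by Lubinsky \cite{lub} and Borda \cite{borda} for $\log|2\sin\pi x|$. Fr\"uhwirth and Hauke \cite{FH} treated piecewise smooth functions with jumps, or with an asymmetric logarithmic singularity, at rational points. They showed that in the divergence case the large values fill a set of times of positive upper density, and often of upper density $1$. These proofs use the particular shape of $f$. The closest general result that we know of is due to Rozhdestvenskii \cite{rozh}, who studies Birkhoff sums and the cohomological equation for almost every $\alpha$ when the moduli $|c_n|$ decrease at a given rate.

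Here we ask which series governs an arbitrary $f$. We assume no smoothness and no regular decay, and the dimension is arbitrary. Let $\I$ be the set of non-zero vectors in $\Z^d$ whose first non-zero coordinate is positive, and put
\[
\cN_f(u):=\#\{n\in\I:|c_n|\ge u\},\qquad \sigma_\gamma(n):=\sum_{k\mid\gcd(n)}k^{-\gamma}.
\]

\begin{df}[Gauges]\label{def_gauge}
A gauge is a non-decreasing function $\psi:[1,\infty)\to(0,\infty)$ such that $\psi(N)N^{-\theta}$ is non-increasing for some $\theta\in(0,1/2)$.
\end{df}

\begin{df}[Admissible functions]\label{def_adm}
A real function $f\in L^2(\T^d)$ is admissible if
\begin{itemize}
\item $\sum_n|c_n|^p<\infty$ for some $p<2$, and
\item for every $\gamma>0$ we have, uniformly in $u>0$,
\begin{equation}\label{DS}
\sum_{n\in\I,\ |c_n|\ge u}\sigma_\gamma(n)\ll_\gamma\cN_f(u).
\end{equation}
\end{itemize}
\end{df}

The first condition holds in every Sobolev space $H^s$ with $s>0$. The function $\sigma_\gamma$ has a finite mean value, so \eqref{DS} only forbids the large coefficients to sit on frequencies with abnormally many small divisors. We will see that it cannot be dropped.

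\subsection{Khintchine-type upper density results}

The upper density of $A\subseteq\N$ is $\limsup_{M\to\infty}\#(A\cap[1,M])/M$.

\begin{thm}\label{thm_orbit}
Let $f$ be admissible and let $\psi$ be an unbounded gauge. Consider the series
\begin{equation}\label{series1}
\sum_{N=1}^\infty\frac1{N^2}\,\cN_f\Big(\frac{\psi(N)}N\Big).
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{series1} diverges, then for almost every $(\alpha,x)$ each of the sets
\begin{equation}\label{sets}
\{N\in\N:S_N(f,\alpha,x)\ge\psi(N)\},\qquad\{N\in\N:S_N(f,\alpha,x)\le-\psi(N)\}
\end{equation}
has upper density $1$.
\item[(ii)] If \eqref{series1} converges, then for almost every $(\alpha,x)$ we have $\frac1M\sum_{N\le M}S_N(f,\alpha,x)^2=o(\psi(M)^2)$, and each of the sets \eqref{sets} has density $0$. This part holds for every $f\in L^2(\T^d)$.
\end{enumerate}
\end{thm}

Thus the almost sure order of the sums depends only on how many Fourier coefficients there are of each size. Their phases and positions play no role. In concrete cases the test becomes a short computation.

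\begin{cor}\label{cor_ex}
Let $\chi$ be a positive non-decreasing function. In each case below, let $\psi$ be an unbounded gauge that has the stated form for large $N$. Then, for almost every $(\alpha,x)$, the sets \eqref{sets} have upper density $1$ if $\sum_k1/\chi(k)=\infty$, and density $0$ otherwise.
\begin{enumerate}
\item[(a)] $d=1$ and $f=v+\sum_{i=1}^\nu a_i\log\|\cdot-x_i\|$, where $v$ has bounded variation, the $x_i\in\T$ are distinct, and $v$ has a jump or some $a_i$ is non-zero. Here $\psi(N)=\chi(\log N)$.
\item[(b)] $d=1$ and $f=a\log\{\cdot-x_0\}+v+\sum_{i=1}^\nu a_i\log\|\cdot-x_i\|$, where $a\ne0$ and $v$ has bounded variation. Here $\psi(N)=\log N\,\chi(\log N)$.
\item[(c)] $d=1$ and $f(x)=\|x\|^{-s}$ with $0<s<1/2$. Here $\psi(N)=N^s\chi(\log N)^{1-s}$.
\item[(d)] $f$ is the indicator function of an axis-parallel box with side lengths in $(0,1)$. Here $\psi(N)=(\log N)^{d-1}\chi(\log N)$.
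\item[(e)] $d\ge2$ and $f$ is the indicator function of a convex body in $(0,1)^d$ whose boundary is smooth with positive Gaussian curvature. Here $\psi(N)=N^{\frac{d-1}{2d}}\chi(\log N)^{\frac{d+1}{2d}}$.
\end{enumerate}
\end{cor}

The thresholds in (a) and (b) are those of \cite{FH}, but the singularities may now lie anywhere and the upper density is always $1$. Case (a) includes symmetric logarithmic singularities, for which \cite{FH} gives the bound $(\log N)^2\log\log N$ and suggests that the truth may be of Khintchine type. Case (d) shows that the order in Beck's theorem is reached by any single box, on a set of upper density $1$. The power of $N$ in (e) is that of the limit theorem of Dolgopyat and Fayad \cite{DF}.

For the $L^2$-norm in $x$ we can remove every hypothesis on $f$. The series then has to see the arithmetic of the frequencies. With $\varphi$ denoting Euler's function, put for $m\in\I$
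\[
w_m:=\frac{\varphi(\gcd(m))}{\gcd(m)},\qquad
V_m(N,\eta):=\Big(\sum_{k\ne0}|c_{km}|^2\min\Big(N,\frac1{|k|\eta}\Big)^2\Big)^{1/2},
\]
and, with the convention $\sup\emptyset=0$,
\[
\delta_m(f,\psi):=\sup\{\eta\in(0,1/2]:V_m(N,\eta)>\psi(N)\text{ for some real }N\ge1\}.
\]

\begin{thm}\label{thm_norm}
Let $f\in L^2(\T^d)$ be any real function and let $\psi$ be an unbounded gauge.
\begin{enumerate}
\item[(i)] If $\sum_{m\in\I}w_m\delta_m(f,\psi)=\infty$, then for almost every $\alpha$ and every $C>0$ the set $\{N\in\N:\|S_N(f,\alpha,\cdot)\|_2\ge C\psi(N)\}$ has upper density $1$.
\item[(ii)] If $\sum_{m\in\I}w_m\delta_m(f,\psi)<\infty$, then $\|S_N(f,\alpha,\cdot)\|_2=o(\psi(N))$ for almost every $\alpha$.
\end{enumerate}
\end{thm}

\subsection{The cohomological equation}

Bounded gauges lead to the equation
\begin{equation}\label{coh}
g(x+\alpha)-g(x)=f(x)\quad\text{for almost every }x,\qquad\text{where }\int f=0.
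\end{equation}
This is the simplest small divisor problem, studied already by Wintner \cite{wintner}. It is classical that for smooth $f$ it can be solved for almost every $\alpha$. The next theorem says exactly which $f$ have this property. For $d=1$, let $F$ be the primitive of $f$ with mean zero, and denote its Riemann sums by
\[
F_q(x):=\frac1q\sum_{j=0}^{q-1}F\Big(x+\frac jq\Big).
\]

\begin{thm}\label{thm_coh}
Let $f$ be real with mean zero. In each of the following cases, \eqref{coh} has a solution of the stated kind for almost every $\alpha$ if the series converges, and for almost no $\alpha$ if it diverges.
\begin{enumerate}
\item[(i)] $f\in L^2(\T^d)$, solutions in $L^2$, and the series $\displaystyle\sum_{m\in\I}w_m\Big(\sum_{k\ne0}\frac{|c_{km}|^2}{k^2}\Big)^{1/2}$.
\item[(ii)] $f$ admissible, measurable solutions, and the series $\displaystyle\sum_n|c_n|$.
\item[(iii)] $f\in L^p(\T)$ with $1<p<\infty$, solutions in $L^p$, and the series $\displaystyle W_p(f):=\sum_{q\ge1}\varphi(q)\|F_q\|_p$.
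\end{enumerate}
The divergence half of (iii) also holds for $p=1$.
\end{thm}

Anosov \cite{anosov} showed that for specially chosen pairs $(f,\alpha)$ the solution of \eqref{coh} may exist and fail to be integrable. One might expect that a random $\alpha$ removes all such distinctions, so that the criteria in Theorem \ref{thm_coh} coincide. They do not.

\begin{thm}\label{thm_ex}
There is a real function $f$ on $\T$ with mean zero and $\sum_n|c_n|^r<\infty$ for all $r>1$ such that, for almost every $\alpha$, equation \eqref{coh} has a solution in $L^p$ for every $p<2$, but none in $L^2$. After a suitable change of the signs of the $c_n$, there is an integrable solution for almost no $\alpha$.
\end{thm}

For this $f$ we have $\sum|c_n|=\infty$. Hence Theorem \ref{thm_coh}(ii), and with it Theorem \ref{thm_orbit}(i), is false without \eqref{DS}. Moreover, no condition on the moduli $|c_n|$ can characterise the almost sure existence of integrable solutions.

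\begin{rem}
In Theorem \ref{thm_orbit} the starting point is generic, as it has to be for a function defined only almost everywhere. The theorem therefore does not contain the results of \cite{FH} on prescribed rational starting points. We leave open the pointwise behaviour of functions that are not admissible, and thresholds of size $N^{1/2-o(1)}$.
\end{rem}

\section{Prerequisites}

\subsection{Notation}

We write $e(t)=e^{2\pi it}$. The fractional part of $t$ is $\{t\}$ and its distance to $\Z$ is $\|t\|$. Lebesgue measure is denoted by $\lambda$, and $\E$ is the integral over $\alpha\in\T^d$. Implied constants may depend on $f$ and $\psi$. We assume throughout that $c_0=0$ and that $1,\alpha_1,\dots,\alpha_d$ are rationally independent. We abbreviate $S_N:=S_N(f,\alpha,\cdot)$.

\subsection{Approximation by reduced fractions}

For $m\in\I$ let
\[
\eta_m=\eta_m(\alpha):=\min\{|m\cdot\alpha-a|:a\in\Z,\ \gcd(m,a)=1\}.
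\]
Then $\lambda(\eta_m<\delta)=2w_m\delta$ for $0\le\delta\le1/2$.

Our arithmetic input is the Duffin--Schaeffer conjecture \cite{DSch}, proved by Koukoulopoulos and Maynard \cite{KM} and first made quantitative by Aistleitner, Borda and Hauke \cite{ABH}. We use the variance bound of Koukoulopoulos, Maynard and Yang \cite[Theorem 2]{KMY} in the following form. There are absolute constants $\eps_0\in(0,1)$ and $C_0$ with this property. If $d=1$ and $(\delta_q)$ is a finitely supported sequence in $[0,1/2]$, then $Z=\#\{q:\eta_q<\delta_q\}$ and $\Psi=\E Z$ satisfy
\begin{equation}\label{KMY}
\E(Z-\Psi)^2\le\Psi+C_0\Psi^{1+\eps_0}.
\end{equation}
The bound is valid for all $\Psi\ge0$, and we need it for small as well as for large $\Psi$.

\begin{lem}\label{lem_DS}
Let $d\ge1$, let $\delta_m\in[0,1/2]$ for $m\in\I$, and put $Z=\#\{m:\eta_m<\delta_m\}$ and $\Psi=2\sum_mw_m\delta_m$. If $\Psi<\infty$, then \eqref{KMY} holds, and so
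\[
\E\,Z(Z-1)\le\Psi^2+C_0\Psi^{1+\eps_0}.
\]
If $\Psi=\infty$, then $Z=\infty$ almost everywhere.
\end{lem}

\begin{proof}
First let $(\delta_m)$ be finitely supported. Every $m\in\I$ is uniquely of the form $q\ell$ with $q\in\N$ and $\ell\in\I$ primitive. Accordingly $Z=\sum_\ell Z_\ell$, where $Z_\ell$ is a one-dimensional counting function evaluated at $\ell\cdot\alpha$. The variables $\ell\cdot\alpha\bmod1$ are uniform and pairwise independent. So the variances add, and \eqref{KMY} follows from $\sum_\ell(\E Z_\ell)^{1+\eps_0}\le\Psi^{1+\eps_0}$. The general case with $\Psi<\infty$ follows by monotone convergence. The last claim follows from Chebyshev's inequality for finite truncations.
\end{proof}

\section{The growth of Birkhoff sums}

We first sort the frequencies by the rational hyperplane that causes their small divisor.

\begin{lem}[Decomposition Lemma]\label{lem_dec}
Every $\nu\in\Z^d\setminus\{0\}$ can be written as $\nu=km$ with $k\in\Z$, $m\in\I$ and $\|\nu\cdot\alpha\|=|k|\eta_m$. Consequently,
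\begin{equation}\label{dec1}
\|S_N\|_2^2\le\sum_{m:\ \eta_m\le1/2}V_m(N,\eta_m)^2 .
\end{equation}
Moreover, let $n\in\I$ and $\eta=n\cdot\alpha-a$, where $a\in\Z$ and $|\eta|=\eta_n\le1/2$. Put $H_n(y):=\sum_{k\ne0}\frac{c_{kn}}{2\pi ik}e(ky)$. Then
\begin{equation}\label{dec2}
\Big\|S_N-\frac{H_n(n\cdot x+N\eta)-H_n(n\cdot x)}\eta\Big\|_2\le2\|f\|_2+\Big(\sum_{m\ne n:\ \eta_m\le1/2}V_m(N,\eta_m)^2\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $a'$ be the integer nearest to $\nu\cdot\alpha$. Take $k=\pm\gcd(\nu,a')$, with the sign chosen so that $m=\nu/k\in\I$. Then $\gcd(m,a'/k)=1$ and $|m\cdot\alpha-a'/k|=\|\nu\cdot\alpha\|/|k|<1/2$, so this number equals $\eta_m$. The $\nu$-th Fourier coefficient of $S_N$ is
\[
c_\nu\frac{e(N\nu\cdot\alpha)-1}{e(\nu\cdot\alpha)-1},
\]
and its modulus is at most $|c_\nu|\min(N,1/\|\nu\cdot\alpha\|)$. This gives \eqref{dec1}.

A frequency outside $\{kn:|k\eta|\le1/2\}$ is assigned to some $m\ne n$. Such frequencies of $S_N$ are covered by the last term of \eqref{dec2}. For $0<|k\eta|\le1/2$ we have $|(e(k\eta)-1)^{-1}-(2\pi ik\eta)^{-1}|\le1$, and for $|k\eta|>1/2$ we have $|2\pi k\eta|^{-1}\le1$. These two bounds account for the term $2\|f\|_2$.
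\end{proof}

\subsection{Heuristic of the proofs}

Call $m$ a resonance if $\eta_m$ is small. The terms in \eqref{dec1} are heavy-tailed functions of $\alpha$. For independent variables of this kind, a sum is almost surely as large as its largest term \cite{feller}. Lemma \ref{lem_DS} supplies enough independence to keep this principle, and Theorem \ref{thm_norm} follows.

A large norm says little about single orbits. For Theorem \ref{thm_orbit} we show that infinitely often \emph{one} resonance is larger than $\psi$ and larger than all the others together. This replaces the dominating partial quotient used in \cite{DS,FH}. Two comparable resonances are excluded by \eqref{KMY} for small $\Psi$, and the sum of the small ones by a first moment bound. By \eqref{dec2}, the sums then trace the graph of $H_n$ very slowly. Condition \eqref{DS} allows us to choose $n$ so that $H_n$, once normalised, lies in a compact family of non-constant functions. If the orbit starts just before a rise of the limiting graph, almost all sums in a long initial segment are large and positive.

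\subsection{Preparatory Lemmas}\label{sec_prep}

Let $\psi$ be an unbounded gauge, extended by $\psi(y)=\psi(1)$ for $0<y<1$. For $u>0$, let $N(u)$ be the unique solution of $\psi(y)=uy$, and put
\[
\Lambda(u):=\psi(N(u))=uN(u),\qquad a:=\frac\theta{1-\theta}<1.
\]
We call a positive function $\Lambda'$ on $(0,\infty)$ \emph{regular} if $\Lambda'(u)$ is non-increasing and $u^a\Lambda'(u)$ is non-decreasing. Regular functions are continuous. The function $\Lambda$ is regular, because $\Lambda(u)^{1-\theta}u^\theta=\psi(N(u))N(u)^{-\theta}$, and it tends to infinity as $u\to0$. By Definition \ref{def_gauge},
\begin{equation}\label{psibound}
\psi(y)\le\max\big(\Lambda(u),\ \Lambda(u)^{1-\theta}(yu)^\theta\big)\qquad(u,y>0).
\end{equation}
In sums over $n\in\I$ we omit the terms with $c_n=0$. We have
\begin{equation}\label{series2}
\sum_{n\in\I}\frac{|c_n|}{\Lambda(|c_n|)}=\sum_{n\in\I}\frac1{N(|c_n|)}=\int_0^\infty\cN_f\Big(\frac{\psi(y)}y\Big)\frac{dy}{y^2}.
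\end{equation}
Since $\cN_f(\psi(y)/y)$ is non-decreasing and vanishes for small $y$, the quantity \eqref{series2} is finite if and only if \eqref{series1} converges.

Until the end of Section \ref{sec_one}, \emph{$f$ is admissible and \eqref{series1} diverges}. Take $p\in(1,2)$ as in Definition \ref{def_adm}. Increasing $\theta$ if necessary, we may assume $a>p-1$. Fix $\kappa\in(1+a,2)$ and define $\gamma\in(0,1/2)$ by $1/\kappa=1/2+\gamma$. Put
\[
L(u):=\sum_{n\in\I,\ |c_n|\ge u}|c_n|.
\]
The first lemma raises the threshold above the typical size of the sums while keeping the divergence.

\begin{lem}\label{lem_raise}
There is a regular function $\tilde\Lambda\ge\max(\Lambda,L)$ with $\sum_n|c_n|/\tilde\Lambda(|c_n|)=\infty$.
\end{lem}

\begin{proof}
Since $L(v)\ll v^{1-p}$, the function
\[
L^*(u):=\sup_{v>0}L(v)\min\big(1,(v/u)^a\big)=\sup_{v\le u}L(v)(v/u)^a
\]
is finite. It is regular, and hence so is $\tilde\Lambda:=\max(\Lambda,L^*)$. Suppose that the series converges. As $\tilde\Lambda$ is non-increasing and unbounded, dominated convergence gives $L(u)=o(\tilde\Lambda(u))$ as $u\to0$. By regularity,
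\[
L^*(u)\le\tilde\Lambda(u)\sup_{v\le u}\frac{L(v)}{\tilde\Lambda(v)}=o(\tilde\Lambda(u)).
\]
Thus $\tilde\Lambda=\Lambda$ near $0$, which contradicts the divergence of \eqref{series2}.
\end{proof}

Put
\[
\rho(u):=\frac u{\tilde\Lambda(u)},\qquad P(u):=\sum_{n\in\I,\ |c_n|\ge u}\rho(|c_n|),\qquad b_m:=\max_{k\ge1}k^{-\gamma}|c_{km}|.
\]
The function $\rho$ is increasing, $\rho(yu)\le y\rho(u)$ for $y\le1$, and $P(u)\to\infty$ as $u\to0$. We call $n\in\I$ a \emph{peak} if $b_n=|c_n|>0$. Splitting the sum over $k$ at $1/(M\eta)$, we obtain from $|c_{km}|\le|k|^\gamma b_m$ that
\begin{equation}\label{Vbound}
V_m(M,\eta)\ll\frac{b_m}\eta\min(1,M\eta)^{1/2-\gamma}.
\end{equation}

\begin{lem}\label{lem_peaks}
Uniformly in $u>0$,
\[
\sum_{b_m\ge u}b_m\ll\tilde\Lambda(u),\qquad\sum_{b_m\ge u}\rho(b_m)\ll P(u),\qquad\sum_{n\ \mathrm{peak},\ |c_n|\ge u}w_n\rho(|c_n|)\gg P(u).
\]
\end{lem}

\begin{proof}
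All but finitely many primes $\ell$ satisfy $(1-\ell^{-\gamma})^{-2}\le1+\ell^{-\gamma/2}$. Hence $\sigma_\gamma^2\ll\sigma_{\gamma/2}$. By \eqref{DS} and partial summation, every non-decreasing $h\ge0$ satisfies
\begin{equation}\label{DS2}
\sum_{|c_n|\ge u}\sigma_\gamma(n)^2h(|c_n|)\ll\sum_{|c_n|\ge u}h(|c_n|).
\end{equation}
If $b_m>0$ and the maximum defining $b_m$ is attained at $k$, then $n=km$ is a peak and $b_m=k^{-\gamma}|c_n|$. For $h(u)=u$ and for $h=\rho$ we deduce
\begin{equation}\label{peaksum}
\sum_{|c_m|\ge u}h(|c_m|)\le\sum_{b_m\ge u}h(b_m)\le\sum_{n\ \mathrm{peak},\ |c_n|\ge u}\sigma_\gamma(n)h(|c_n|).
\end{equation}
The first two claims follow from \eqref{DS2}, \eqref{peaksum} and $L\le\tilde\Lambda$. Now take $h=\rho$. By \eqref{DS2}, the terms with $\sigma_\gamma(n)>C$ contribute $O(P(u)/C)$ to the last sum in \eqref{peaksum}. For a large constant $C$, the peaks with $\sigma_\gamma(n)\le C$ therefore have total $\rho$-weight at least $P(u)/(2C)$. They satisfy $w_n\gg1/\sigma_1(n)\ge1/C$.
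\end{proof}

The last lemma produces the one-sided excursions.

\begin{lem}\label{lem_rise}
Let $G:\T\to\R$ be measurable and not almost everywhere constant, and let $0<r<1$. Then there are numbers $y_1<y_2$ and $h\in(0,1]$, and a set $E\subseteq\{G\le y_1\}$ of positive measure, such that
\[
\lambda\{t\in[0,h]:G(y+t)\ge y_2\}>(1-r)h\qquad\text{for all }y\in E.
\]
\end{lem}

\begin{proof}
Choose $y_1$ such that $A=\{G>y_1\}$ satisfies $0<\lambda(A)<1$. Let $D$ be the closed set of all $y$ with $\lambda(A\cap[y,y+h])\le(1-r)h$ for every $h\in(0,1]$. Suppose that $D$ contains almost all of $\T\setminus A$. A density point of $A$ lies outside $D$, and hence in an arc complementary to $D$. Almost all of this arc belongs to $A$, and its left endpoint belongs to $D$. This is absurd. So $\T\setminus(A\cup D)$ has positive measure. Each of its points satisfies the required inequality for some rational $h$ and some rational $y_2>y_1$. One of these countably many pairs serves a set of positive measure.
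\end{proof}

\subsection{One dominating resonance}\label{sec_one}

\begin{proposition}\label{prop_one}
For almost every $\alpha$ there are distinct peaks $n_1,n_2,\dots$ with the following property. Let $\zeta_i\in n_i\cdot\alpha+\Z$ satisfy $|\zeta_i|=\eta_{n_i}$, and put $A_i=|c_{n_i}|/|\zeta_i|$. Then $A_i\to\infty$, $\psi(1/|\zeta_i|)=o(A_i)$, and
\[
\max_{N\le1/|\zeta_i|}\Big\|S_N-\frac{H_{n_i}(n_i\cdot x+N\zeta_i)-H_{n_i}(n_i\cdot x)}{\zeta_i}\Big\|_2=o(A_i).
\]
\end{proposition}

\begin{proof}
Fix a large integer $s_0$. For every $s\ge s_0$ choose $u_s$ with $\tilde\Lambda(u_s)=2^s$. By regularity,
\begin{equation}\label{us}
u_j/u_s\le2^{-(j-s)/a}\qquad(j\ge s).
\end{equation}
We use parameters $\eps\in(0,1)$, $t\ge1$ and $K\ge t^2$. No implied constant below depends on them. For $s>s_0$ put
\[
T_s:=K2^s,\qquad M_s:=\frac{2T_s}{u_s},\qquad U_{m,s}:=\frac{b_m}{\eta_m}\min(1,M_s\eta_m)^{1/2-\gamma}\,\one_{\{\eta_m\le1/2\}}.
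\]

\emph{Step 1: large resonances occur.} A \emph{hit of level $s$} is a peak $n$ with
\[
u_s\le|c_n|<u_{s-1}\qquad\text{and}\qquad\frac{|c_n|}{2T_s}\le\eta_n<\frac{|c_n|}{T_s}.
\]
A hit satisfies $1/\eta_n\le M_s$, and hence $U_{n,s}=|c_n|/\eta_n>T_s$. Let $X_S$ be the number of hits with level in $(s_0,S]$. By Lemma \ref{lem_peaks}, for large $S$,
\begin{equation}\label{EX}
\E X_S=\sum_{s_0<s\le S}\ \sum_{\substack{n\ \mathrm{peak}\\u_s\le|c_n|<u_{s-1}}}\frac{w_n|c_n|}{T_s}\gg\frac{P(u_S)}K,
\end{equation}
and this tends to infinity with $S$. The variable $X_S$ is the difference of two counting functions as in Lemma \ref{lem_DS}, with means $2\E X_S$ and $\E X_S$. By Chebyshev's inequality, $X_S/\E X_S\to1$ in measure.

\emph{Step 2: counting the competitors.} For $v\ge1$ let $Z_s(v):=\#\{m:U_{m,s}>T_s/v\}$. Put $z=2vb_m/u_s$. The inequality $U_{m,s}>T_s/v$ is equivalent to the conditions $\eta_m\le1/2$ and $M_s\eta_m<\min(z,z^\kappa)$. Thus $Z_s(v)$ is again a counting function as in Lemma \ref{lem_DS}, and
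\begin{equation}\label{EZ}
\E Z_s(v)\ll\frac{v^\kappa R_s}K,\qquad\text{where }R_s:=2^{-s}\sum_mb_m\min\Big(1,\frac{b_m}{u_s}\Big)^{\kappa-1}.
\end{equation}
For $j\ge s_0$ let $\beta_j:=2^{-j}\sum_{u_j\le b_m<u_{j-1}}b_m$, where $u_{s_0-1}:=\infty$. Lemma \ref{lem_peaks} gives $\beta_j\ll1$ and $\sum_{j\le S}\beta_j\ll1+P(u_S)$. By \eqref{us},
\[
R_s\ll\sum_j2^{-c|j-s|}\beta_j\qquad\text{with }c:=\min\Big(1,\frac{\kappa-1}a-1\Big)>0.
\]
Hence
\begin{equation}\label{Rs}
R_s\ll1,\qquad\sum_{s_0<s\le S}R_s\ll1+P(u_S).
\end{equation}

\emph{Step 3: most hits dominate.} Let $Q_s:=\sum_mU_{m,s}^2\one_{\{U_{m,s}\le T_s/t\}}$. Call a hit of level $s$ \emph{good} if $Z_s(t)=1$ and $Q_s\le\eps^2T_s^2$, and \emph{bad} otherwise. Every hit of level $s$ is counted by $Z_s(t)$. So the number of bad hits of level $s$ is at most
\[
Z_s(t)(Z_s(t)-1)+\frac{Q_s}{\eps^2T_s^2}.
\]
Since $K\ge t^2$, we have $\E Z_s(t)\ll1$. Lemma \ref{lem_DS}, \eqref{EZ} and \eqref{Rs} give
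\[
\E\,Z_s(t)(Z_s(t)-1)\ll\Big(\frac{t^\kappa R_s}K\Big)^{1+\eps_0}\ll t^4K^{-\eps_0}\,\frac{R_s}K.
\]
As $\kappa<2$, we also have
\[
\frac{\E Q_s}{T_s^2}\le\sum_{i\ge0}(2^it)^{-2}\,\E Z_s(2^{i+1}t)\ll t^{\kappa-2}\,\frac{R_s}K.
\]
Now sum over $s$ and use \eqref{Rs} and \eqref{EX}. For large $S$, the expected number of bad hits with level at most $S$ is $O(\omega\,\E X_S)$, where
\[
\omega:=t^4K^{-\eps_0}+\eps^{-2}t^{\kappa-2}.
\]
By Step 1 and Markov's inequality, the set of $\alpha$ with only finitely many good hits has measure $O(\omega)$. Given $\eps$, we can make $\omega$ arbitrarily small by choosing first $t$ and then $K\ge1/\eps$. Therefore almost every $\alpha$ has the following property: for each $\eps=1/i$ with $i\ge2$, there are $t$ and $K\ge i$ for which infinitely many hits are good.

\emph{Step 4: conclusion.} Let $n$ be a good hit of level $s$, and let $A=|c_n|/\eta_n$, so that $A>T_s$. By \eqref{Vbound}, for $N\le1/\eta_n\le M_s$ the right-hand side of \eqref{dec2} is
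\[
\ll1+Q_s^{1/2}\le1+\eps A.
\]
Next apply \eqref{psibound} with $u=|c_n|$ and $y=1/\eta_n$. Here $\Lambda(u)\le2^s$ and $yu\le2T_s$, so $\psi(1/\eta_n)\le2K^{\theta-1}A$. It remains to select one good hit for each $i$, with increasing levels.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_orbit} and Corollary \ref{cor_ex}}

\begin{proof}[Proof of Theorem \ref{thm_orbit}(i)]
Fix $\alpha$ as in Proposition \ref{prop_one}. Replacing $(n_i,\zeta_i)$ by $(-n_i,-\zeta_i)$ does not change the main term there, so we may assume $\zeta_i>0$. Since $A_i\to\infty$, we have $\zeta_i\to0$.

The real functions $G_i:=H_{n_i}/|c_{n_i}|$ have mean zero. As $\pm n_i$ is a peak, they satisfy
\[
|\widehat G_i(k)|\le\frac{|k|^{\gamma-1}}{2\pi},\qquad|\widehat G_i(1)|=\frac1{2\pi}.
\]
Because $\gamma<1/2$, a subsequence converges in $L^2(\T)$ to a non-constant function $G$. Along it,
\begin{equation}\label{profile}
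\frac{S_N(x)}{A_i}=G(n_i\cdot x+N\zeta_i)-G(n_i\cdot x)+\mathcal E_{i,N}(x),\qquad\max_{N\le1/\zeta_i}\|\mathcal E_{i,N}\|_2\to0.
\end{equation}
Fix $r\in(0,1)$. Take $y_1,y_2,h,E$ from Lemma \ref{lem_rise}, and let $N_i:=\lfloor h/\zeta_i\rfloor$. Translation is continuous in $L^2(\T)$, and $n_i\cdot x$ is uniformly distributed. Therefore both
\[
\frac1{N_i}\sum_{N\le N_i}\one_{\{G\ge y_2\}}(n_i\cdot x+N\zeta_i)-\frac1h\int_0^h\one_{\{G\ge y_2\}}(n_i\cdot x+t)\,dt
\quad\text{and}\quad\frac1{N_i}\sum_{N\le N_i}\mathcal E_{i,N}(x)^2
\]
tend to $0$ in $L^1(\T^d)$. We pass to a further subsequence along which they tend to $0$ almost everywhere.

Since $|n_i|\to\infty$, the Riemann--Lebesgue lemma shows that $\lambda\{x\in B:n_i\cdot x\in E\}\to\lambda(B)\lambda(E)$ for every measurable $B$. Hence almost every $x$ satisfies $n_i\cdot x\in E$ for infinitely many $i$. For such $x$ and $i$, \eqref{profile} shows that a proportion at least $1-r-o(1)$ of the $N\le N_i$ satisfy
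\[
S_N(x)\ge\tfrac12(y_2-y_1)A_i.
\]
For large $i$, the right-hand side exceeds $\psi(1/\zeta_i)\ge\psi(N)$. Letting $r\to0$ along a sequence, we find that the first set in \eqref{sets} has upper density $1$. For the second set, apply Lemma \ref{lem_rise} to $-G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbit}(ii)]
Here $f\in L^2$ is arbitrary. Let $\xi_n:=\|n\cdot\alpha\|$ and $Y_n:=|c_n|/(\xi_n\psi(1/\xi_n))$. If $\xi_n\ge1/N(|c_n|)$, then Definition \ref{def_gauge} gives $Y_n\le(\xi_nN(|c_n|))^{\theta-1}$. As $2(1-\theta)>1$, it follows that $\E\min(1,Y_n^2)\ll1/N(|c_n|)$. By \eqref{series2}, we have $\sum_nY_n^2<\infty$ for almost every $\alpha$. Fix such an $\alpha$.

For large $s$ choose $M_s$ with $\psi(M_s)=2^s$. Then $M_{s+1}\ge4M_s$. Write $f=f_s'+f_s''$, where $f_s'$ contains the frequencies with $\xi_n\ge1/M_s$. Then $f_s'=g_s(\cdot+\alpha)-g_s$ with $g_s\in L^2$, and
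\begin{align*}
\sum_s4^{-s}\|g_s\|_2^2&\ll\sum_n\frac{|c_n|^2}{\xi_n^2}\sum_{s:\ 2^s\ge\psi(1/\xi_n)}4^{-s}\ll\sum_nY_n^2,\\
\sum_s4^{-s}M_s^2\|f_s''\|_2^2&\ll\sum_n|c_n|^2\sum_{s:\ M_s<1/\xi_n}\frac{M_s^2}{\psi(M_s)^2}\ll\sum_nY_n^2.
\end{align*}
The function $\max_{N\le M_s}|S_N(f_s'',\alpha,\cdot)|$ has $L^2$-norm at most $M_s\|f_s''\|_2$. So this function and $g_s$ are both $o(2^s)$ almost everywhere. By the maximal ergodic inequality for $g_s^2$ and the Borel--Cantelli lemma, almost every $x$ also satisfies
\[
\sup_M\frac1M\sum_{N\le M}g_s(x+N\alpha)^2=o(4^s).
\]
Now $S_N(x)=g_s(x+N\alpha)-g_s(x)+S_N(f_s'',\alpha,x)$. Using this with $M_{s-1}<M\le M_s$ gives the mean square bound. The density statement follows, since $\psi(N)\ge r^\theta\psi(M)$ for $rM\le N\le M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ex}]
We claim that $\cN_f(u)\asymp u^{-r}(\log\frac1u)^b$ for small $u$, where in the five cases
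\[
(r,b)=(1,0),\quad(1,1),\quad\Big(\frac1{1-s},0\Big),\quad(1,d-1),\quad\Big(\frac{2d}{d+1},0\Big).
\]

In (a), $\log\|x\|-\log|2\sin\pi x|$ is Lipschitz. Hence, for $n>0$, the numbers $nc_n$ are the Fourier coefficients of a finite complex measure. The jumps of $v$ give imaginary atoms and the $a_i$ give real ones, so this measure has an atom. By Wiener's lemma, $|c_n|\asymp1/n$ on a set of positive lower density, and $c_n\ll1/n$ throughout. In (b) and (c) we have $|c_n|\asymp(\log n)/n$ and $|c_n|\asymp n^{s-1}$ for large $n$.

In (d), let $l_1,\dots,l_d$ be the side lengths. Then $|c_n|=\prod_j|\sin(\pi n_jl_j)/(\pi n_j)|$, where a factor with $n_j=0$ is read as $l_j$. Of any two consecutive values of $n_j$, at least one has $|\sin(\pi n_jl_j)|\gg1$. The claim follows by counting lattice points under a hyperbola.

In (e), we have $|c_n|\ll|n|^{-(d+1)/2}$ by \cite{herz}. For small $y$,
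\[
\sum_n|c_n|^2|e(n\cdot y)-1|^2=\|f(\cdot+y)-f\|_2^2\gg|y|.
\]
The terms with $|n||y|\notin[\eps,1/\eps]$ contribute $O(\eps|y|)$. So $\gg|y|^{-d}$ coefficients have size $\gg|y|^{(d+1)/2}$, which proves the claim.

In every case $r<2$. Furthermore, $\{n:|c_n|\ge u\}$ lies in a ball or a hyperbolic cross that contains $O(\cN_f(u)/k)$ non-zero multiples of $k$, for each $k$. Summing with the weights $k^{-\gamma}$ gives \eqref{DS}, so $f$ is admissible. Finally, the $N$-th term of \eqref{series1} is
\[
\asymp N^{r-2}(\log N)^b\psi(N)^{-r}=\frac1{N\chi(\log N)},
\]
and the corollary follows from Theorem \ref{thm_orbit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_norm}}

Write $\delta_m=\delta_m(f,\psi)$. The function $V_m$ is non-increasing in $\eta$ and satisfies $V_m(tN,\eta/t)=tV_m(N,\eta)$. Hence
\begin{equation}\label{scaling}
\frac{V_m(tN,\eta/t)}{\psi(tN)}\ge t^{1-\theta}\,\frac{V_m(N,\eta)}{\psi(N)}\qquad(t\ge1).
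\end{equation}

We begin with (ii). Let $Y_m(\eta):=\sup_{N\ge1}V_m(N,\eta)/\psi(N)$, which is finite. It is at most $1$ on $(\delta_m,1/2]$. On that interval, \eqref{scaling} therefore gives $Y_m(\eta)\le(\delta_m/\eta)^{1-\theta}$. Consequently
\[
\E\big[\min(1,Y_m(\eta_m)^2)\one_{\{\eta_m\le1/2\}}\big]\ll w_m\delta_m,
\]
and $\sum_{\eta_m\le1/2}Y_m(\eta_m)^2<\infty$ almost surely. For fixed $m$, the quantity $V_m(N,\eta_m)$ is bounded in $N$, while $\psi(N)\to\infty$. The claim follows from \eqref{dec1} by dominated convergence.

For (i), fix $r\in(0,1/4)$ and a large $t\ge1/r$. By Lemma \ref{lem_DS}, for almost every $\alpha$ there is an $m$ with $\eta:=\eta_m<\delta_m/t$. By \eqref{scaling} there is then an $M\ge t$ with
\[
V:=V_m(M,\eta)>t^{1-\theta}\psi(M).
\]
The terms with $|k|\eta>r$ contribute at most $\|f\|_2^2/r^2$ to $V^2$. This is at most $V^2/2$ if $t$ is large enough.

Now let $\xi=|k|\eta\le r$. We claim that all but $O(rM)$ of the integers $N\le M$ satisfy
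\begin{equation}\label{sine}
|\sin\pi N\xi|\ge r\min(1,M\xi).
\end{equation}
If $M\xi\le1/2$, the exceptions have $N\le rM$. If $M\xi>1/2$, they have $\|N\xi\|<r/2$, and their number is at most $(M\xi+2)(r/\xi+1)\ll rM$.

By Markov's inequality, for all but $O(rM)$ of the $N\le M$, those $k$ which satisfy $|k|\eta\le r$ and \eqref{sine} contribute at least $V^2/4$ to $V^2$. For these $N$,
\[
\|S_N\|_2^2\ge\sum_{k\ne0}|c_{km}|^2\frac{\sin^2(\pi Nk\eta)}{(\pi k\eta)^2}\ge\frac{r^2V^2}{4\pi^2}\ge\Big(\frac{rt^{1-\theta}}{2\pi}\Big)^2\psi(N)^2.
\]
Letting first $t\to\infty$ and then $r\to0$, both along sequences, finishes the proof.\qed

\section{Solutions of the cohomological equation}

\subsection{Heuristic of the proofs}

The first two parts of Theorem \ref{thm_coh} are limiting cases of the previous section. The third needs a substitute for Parseval's identity. As a function of $\alpha$, the formal solution of \eqref{coh} has a simple pole at each reduced fraction $a/q$, with residue $F_q$. For analytic data this expansion was studied by Marmi and Sauzin \cite{MS}. We read it as the Hilbert transform of an $L^p$-valued measure on the rationals, whose total variation is $W_p(f)$. A weak type inequality, in the spirit of Loomis \cite{loomis}, then gives the solution. Conversely, the size of a solution bounds all nearby residues, and this conflicts with Lemma \ref{lem_DS} when $W_p(f)=\infty$.

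\subsection{Preparatory Lemmas}

In this subsection $d=1$.

\begin{lem}\label{lem_res}
Let $1\le p<\infty$, and let $g\in L^p(\T)$ be a solution of \eqref{coh} with mean zero. Then $q\|F_q\|_p\le\eta_q\|g\|_p$ for all $q\in\N$.
\end{lem}

\begin{proof}
The function $\int_x^{x+\alpha}g$ has mean zero and derivative $f$, so it equals $F$. The Riemann sum $g_q$ has period $1/q$ and mean zero. For every $a\in\Z$ it follows that
\[
F_q(x)=\int_x^{x+\alpha}g_q=\int_x^{x+\alpha-a/q}g_q.
\]
Minkowski's inequality gives $\|F_q\|_p\le|\alpha-a/q|\,\|g\|_p$.
\end{proof}

\begin{lem}\label{lem_weak}
Let $1<p<\infty$. Let $f$ be a trigonometric polynomial with mean zero, and let $g_\alpha$ be the solution of \eqref{coh} with mean zero. Then, with $C_p$ depending only on $p$,
\[
\lambda\{\alpha:\|g_\alpha+f/2\|_p>t\}\le C_p\,\frac{W_p(f)}t\qquad(t>0).
\]
\end{lem}

\begin{proof}
For $n\ne0$ we have
\[
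\frac1{e(n\alpha)-1}=-\frac12+\frac{\cot(\pi n\alpha)}{2i}=-\frac12+\frac1{2\pi in}\sum_{j\bmod|n|}\pi\cot\pi\Big(\alpha-\frac j{|n|}\Big).
\]
Also $F_q(x)=\sum_{n\ne0,\ q\mid n}\frac{c_n}{2\pi in}e(nx)$. Reducing the fractions $j/|n|$, we obtain the finite sum
\[
g_\alpha+\frac f2=\sum_{q\ge1}\ \sum_{\substack{a\bmod q\\\gcd(a,q)=1}}\pi\cot\pi\Big(\alpha-\frac aq\Big)\,F_q.
\]
The periodic Hilbert transform maps $L^1(\T;L^p)$ boundedly into $L^{1,\infty}(\T;L^p)$. Indeed, it is bounded on $L^p(\T;L^p)$ by the theorems of M.~Riesz and Fubini, and the vector-valued Calder\'on--Zygmund theorem \cite{BCP} applies. Replacing point masses by normalised indicator functions of short arcs and using Fatou's lemma, we extend this bound to finitely supported $L^p$-valued measures. The measure $\sum_{q,a}F_q\,\delta_{a/q}$ has total variation $W_p(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_coh}}

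(i) Let $\tau_m:=(\sum_{k\ne0}|c_{km}|^2/k^2)^{1/2}$. By Lemma \ref{lem_dec},
\[
\sum_{\nu\ne0}\frac{|c_\nu|^2}{\|\nu\cdot\alpha\|^2}\le\sum_{m:\ \eta_m\le1/2}\frac{\tau_m^2}{\eta_m^2}.
\]
Moreover, $\E[\min(1,\tau_m^2/\eta_m^2)\one_{\{\eta_m\le1/2\}}]\ll w_m\tau_m$. If $\sum w_m\tau_m<\infty$, the Fourier series of $g$ therefore converges in $L^2$ for almost every $\alpha$.

If $\sum w_m\tau_m=\infty$, choose $\eps_m\to0$ with $\eps_m\tau_m\le1/2$ and $\sum w_m\eps_m\tau_m=\infty$. By Lemma \ref{lem_DS}, almost every $\alpha$ satisfies $\eta_m<\eps_m\tau_m$ infinitely often. A solution $g\in L^2$ would satisfy $|c_{km}|\le2\pi|k|\eta_m|\widehat g(km)|$, and hence $\tau_m\le2\pi\eta_m\|g\|_2$ for all $m$. This is a contradiction.

\medskip
(ii) We have $\E\min(1,|c_n|^2/\|n\cdot\alpha\|^2)\ll|c_n|$. So if $\sum|c_n|<\infty$, there is almost surely a solution in $L^2$. This step needs no admissibility.

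If $\sum|c_n|=\infty$, then $\sum_NN^{-2}\cN_f(C/N)=\infty$ for every constant $C$. Let $\psi$ equal $2^j$ on the $j$-th of a sequence of sufficiently long intervals, and let it grow like $N^{1/4}$ between them. Then $\psi$ is an unbounded gauge for which \eqref{series1} diverges. If $g$ is a measurable solution, then $S_N(x)=g(x+N\alpha)-g(x)$. By the ergodic theorem, the sets \eqref{sets} then have density $0$ for almost every $x$. By Theorem \ref{thm_orbit}(i), this happens only for a null set of $\alpha$.

\medskip
(iii) If $W_p(f)=\infty$, we argue as in (i), with the bounded sequence $q\|F_q\|_p$ in place of $\tau_q$, and use Lemma \ref{lem_res}. This covers $p=1$ as well.

Suppose that $W_p(f)<\infty$, and let $f^{(K)}$ be the Fej\'er means of $f$. Taking Fej\'er means commutes with $f\mapsto F_q$ and does not increase $L^p$-norms. By dominated convergence, $W_p(f-f^{(K)})\to0$, and also $\|f-f^{(K)}\|_p\to0$. By Lemma \ref{lem_weak}, the corresponding solutions $\alpha\mapsto g^{(K)}_\alpha\in L^p$ form a Cauchy sequence in measure. A subsequence converges in $L^p$ for almost every $\alpha$, and its limit solves \eqref{coh}.\qed

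\section*{Appendix}
\setcounter{section}{1}\setcounter{lem}{0}
\renewcommand{\thesection}{\Alph{section}}

It remains to prove Theorem \ref{thm_ex}. As in the counterexample of Duffin and Schaeffer \cite{DSch}, we use frequencies that share most of their divisors. For a finite set $\cS\subseteq\N$ put
\[
\Phi_q(x):=\sum_{n\in\cS,\ q\mid n}\frac{e(nx)}n,\qquad W_p(\cS):=\sum_q\varphi(q)\|\Phi_q\|_p.
\]
We arrange that for most $q$ the function $\Phi_q$ is as concentrated as a Dirichlet kernel.

\begin{lem}\label{lem_ex}
Let $1<p<2$, $r>1$ and $\eps,y>0$. There is a finite non-empty set $\cS$ of integers greater than $1$, all of whose prime factors exceed $y$, such that
\[
W_p(\cS)\le\eps W_2(\cS)\qquad\text{and}\qquad(\#\cS)^{1/r}\le\eps W_2(\cS).
\]
\end{lem}

\begin{proof}
We may assume that $\eps$ is small, and it suffices to prove the first inequality up to an absolute constant.

\emph{Blocks.} A block of length $m\ge2$ is an arithmetic progression $B$ of $m$ primes in some interval $[z,2z]$. Let $\cS_B(t)$ be the set of products of exactly $t$ elements of $B$, with repetitions allowed. Put
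\[
h_B(t):=\Big(\sum_{k\in\cS_B(t)}k^{-2}\Big)^{1/2},\qquad h_B:=h_B(1),\qquad D_B(t):=\sum_{q\in\cS_B(t)}\frac{\varphi(q)}q.
\]
Then $h_B(t)\le h_B^t$. The sequence $D_B(t)$ is non-decreasing: we have $D_B(1)\ge1=D_B(0)$, and for $t\ge1$ multiplying $q$ by its least prime factor is injective and preserves $\varphi(q)/q$. It grows only polynomially. So there are arbitrarily large $L_B$ with $D_B(L_B-1)\ge D_B(L_B)/2$, and we only use such values.

Given finitely many disjoint blocks, let $\cS$ be the product set $\prod_B\cS_B(L_B)$. Then $\Phi_q\ne0$ exactly when $q=\prod_Bq_B$ with $q_B\in\cS_B(L_B-t_B)$ and $0\le t_B\le L_B$. In that case
\begin{equation}\label{Phi}
q\Phi_q(x)=\sum_{k\in\prod_B\cS_B(t_B)}\frac{e(kqx)}k,\qquad q\|\Phi_q\|_2=\prod_Bh_B(t_B).
\end{equation}
Give $q$ the probability $\varphi(q)\|\Phi_q\|_2/W_2(\cS)$. Then $W_p(\cS)/W_2(\cS)$ is the mean of the ratio $\|\Phi_q\|_p/\|\Phi_q\|_2$, which is at most $1$. The $t_B$ are independent, and $\mathbb P(t_B=t)$ is proportional to $h_B(t)D_B(L_B-t)$. If $h_B\le1/2$, this gives
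\begin{equation}\label{tB}
\frac{h_B}2\le\frac{\mathbb P(t_B=1)}{\mathbb P(t_B=0)}\le h_B,\qquad\frac{\mathbb P(t_B\ge2)}{\mathbb P(t_B=0)}\le2h_B^2.
\end{equation}

\emph{Stages.} By the Green--Tao theorem \cite{GT}, a set of primes of positive relative upper density contains arbitrarily long progressions. Hence, for fixed $m$ and large $z$, a maximal family of disjoint blocks of length $m$ in $[z,2z]$ covers at least half of the primes there. For this family, $\sum_Bh_B\gg1/(m\log z)$, and these bounds have a divergent sum over $z=2^i$. Beyond any given bound we can therefore find finitely many disjoint blocks of length $m$ with
\[
\eps\le\sum_Bh_B\le2\eps.
\]
We call such a family a stage.

Take $J=\lceil\eps^{-2}\rceil$ stages on disjoint sets of primes greater than $y$. For each stage in turn we choose the length $m_j$, then the blocks, and then the numbers $L_B$. Call a stage \emph{active} if some of its $t_B$ are non-zero, and \emph{simple} if its $t_B$ have sum $1$. By \eqref{tB}, a stage is active with probability $\gg\eps$. It is active and not simple with probability $O(\eps^2)$. By independence, with probability $1-O(\eps)$ some stage is active and the last active stage is simple.

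Suppose that this happens. Let $j$ be the last active stage, and let $B\subseteq[z,2z]$ be its block with $t_B=1$. By \eqref{Phi},
\[
q\Phi_q(x)=\sum_{k\in\mathcal K}\frac{\Delta_B(kqx)}k,\qquad\Delta_B(x):=\sum_{\ell\in B}\frac{e(\ell x)}\ell,\qquad q\|\Phi_q\|_2=\|\Delta_B\|_2\Big(\sum_{k\in\mathcal K}k^{-2}\Big)^{1/2}.
\]
Here $\#\mathcal K$ is bounded by a number $K_j$ that depends only on the earlier stages. Partial summation and the usual bound for the Dirichlet kernel give $\|\Delta_B\|_p\ll_pm_j^{1-1/p}/z$. On the other hand, $\|\Delta_B\|_2\ge m_j^{1/2}/(2z)$. By the triangle and Cauchy--Schwarz inequalities,
\[
\frac{\|\Phi_q\|_p}{\|\Phi_q\|_2}\ll_pK_j^{1/2}m_j^{1/2-1/p}.
\]
We choose $m_j$ so large that this ratio is at most $\eps$. Then $W_p(\cS)\ll\eps W_2(\cS)$.

Finally, the terms with $q\in\cS$ give $W_2(\cS)\ge\#\cS\prod_\ell(1-1/\ell)$, where the product runs over the primes used. The second inequality follows on taking the numbers $L_B$ of the last stage large enough.
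\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ex}]
For $j\ge2$ apply Lemma \ref{lem_ex} with $p=2-1/j$, $r=1+1/j$ and $\eps=4^{-j}$. Choose $y$ so that the resulting sets $\cS_j$ are disjoint. Put
\[
f(x):=\sum_{j\ge2}\frac{2^j}{W_2(\cS_j)}\sum_{n\in\cS_j}\cos(2\pi nx).
\]
Fix $r>1$ and $1<p<2$. For large $j$, the coefficients of the $j$-th summand have $\ell^r$-norm at most $2^{-j}$, and its contribution to $W_p(f)$ is at most $2^{-j}$. Hence $\sum|c_n|^r<\infty$ and $W_p(f)<\infty$. The summands have disjoint spectra, so $W_2(f)\gg2^j$ for every $j$. Thus $W_2(f)=\infty$, and the first assertion follows from Theorem \ref{thm_coh}(iii).

Now multiply the cosines by independent random signs. This does not change $\|F_q\|_2$. By Khintchine's inequality, the expectation of $\|F_q\|_1$ is at least $c\|F_q\|_2$ with an absolute $c>0$. We always have $\|F_q\|_1\le\|F_q\|_2$. So for each $Q$, with probability at least $c/2$,
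\[
\sum_{q\le Q}\varphi(q)\|F_q\|_1\ge\frac c2\sum_{q\le Q}\varphi(q)\|F_q\|_2.
\]
With positive probability this holds for infinitely many $Q$, and then $W_1=\infty$. The last sentence of Theorem \ref{thm_coh} completes the proof.
\end{proof}

\end{document}
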